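\documentclass[reprint,aps,pra,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\hc}{\mathrm{H.c.}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sD}{\mathsf{D}}
\begin{document}

\title{Microwave photodetector with an arbitrary threshold based on cascaded merging of photon pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a microwave detector that clicks when a resonator holds at least $N$ photons, for any chosen $N$.
It consists of one Josephson photomultiplier preceded by $\lceil\log_2N\rceil$ four-wave-mixing stages of strength $g$, each of which irreversibly turns photon pairs into single photons.
A conservation law excludes any response to fewer than $N$ photons beyond the dark counts of the photomultiplier.
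Within the rotating-wave model and for lossless resonators, we prove that every input with $N$ or more photons triggers the cascade with probability at least $1-\varepsilon$ in a time $O(g^{-1}\ln\varepsilon^{-1})$ that is independent of $N$.
At the threshold, the error due to resonator loss grows at most as $\sqrt N\ln N$.
Combining our bounds with the published performance of the photon-pair detector of Stolyarov and Baskov, and assuming their coupling strength and loss rate, we obtain fidelities above $99.6\%$ in 50~ns for $N=4$ and above $99.4\%$ in 70~ns for $N=8$.
The same stages allow $k$ photomultipliers to count up to $2^k-1$ photons in one cycle.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Many tasks in quantum optics need only a yes-or-no answer about the photon number.
Heralding a state, rejecting a multiphoton component, and telling a bright pointer state from a dim one all call for a threshold detector, which clicks if a mode contains at least $N$ photons and stays silent otherwise.

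In circuit QED, the Josephson photomultiplier (JPM) provides such a detector for $N=1$~\cite{chen,opremcak}.
It absorbs a photon and switches to a classically distinguishable state, so it can be read out on the chip.

The threshold has since been raised to $N=2$.
Sokolov and Wilhelm used perturbative two-photon absorption in a JPM~\cite{sokolov}.
Stolyarov and Baskov obtained a much faster device by letting a SQUID convert a photon pair into one photon, which the JPM then absorbs~\cite{SB}.
Their simulations for a two-photon input give a fidelity of $99.24\%$ in 50~ns, or $99.79\%$ in 30~ns with more optimistic parameters.
A capture time near 10~ns has been estimated for a related design, also with $N=2$~\cite{SAS}.

Higher thresholds are left as an outlook in Ref.~\cite{SB}, which suggests engineering higher-order multiphoton couplings.
However, a direct $N$-to-one coupling carries the factor $\varphi^N/N!$, where $\varphi\ll1$ is the zero-point phase fluctuation~\cite{paradina}.
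One can instead absorb the photons one or two at a time~\cite{stolyarov23,SB}, but then the number of JPM operations grows linearly with $N$.
Counters based on a dispersively coupled qubit~\cite{dassonneville,curtis,essig} avoid this, and multiplexing can make their measurement time independent of the photon number~\cite{essig}.
Still, a dispersive shift $\chi$ needs a time of order $1/\chi$ to separate $N$ from $N-1$, and all $N$ photons are exposed to loss during that time.

In this paper, we reach any threshold without going beyond four-wave mixing.
We merge the photons pairwise in a cascade and prove that Bose stimulation keeps the total time bounded as $N$ grows.
The proof covers all input photon numbers and does not use adiabatic elimination.

Several ingredients come from earlier work.
A damped waste mode makes four-wave mixing irreversible in the single-photon detectors of Refs.~\cite{lescanne,may}.
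Cascades that multiply photons, the reverse of our process, appear in Refs.~\cite{langford,leppakangas}, and a four-wave-mixing cascade that tells one photon from two appears in Ref.~\cite{johnsson}.
Ding \textit{et al.} used adiabatic pair conversion to measure phonon parity~\cite{ding}.
Testing a threshold by merging tokens in pairs is known in the theory of classical population protocols~\cite{blondin}.
Our contribution is the detector built from irreversible bosonic merging stages, together with the bounds on its speed and errors.

\section{Principle of operation and setup}\label{sec:setup}

The detector is a chain of resonators $a_0,\ldots,a_k$, where $k=\lceil\log_2N\rceil$ and $N\ge2$.
The state to be measured is stored in $a_0$, and the other resonators start empty.
The last resonator is probed by a single-photon detector (SPD), such as a JPM.

Stage $j$ removes two photons from $a_j$, adds one to $a_{j+1}$, and emits one into a strongly damped waste resonator $c_j$.
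Once the waste photon has escaped, this step cannot be undone.
A stage that receives $n$ photons therefore ends with $\lfloor n/2\rfloor$ photons in $a_{j+1}$.
The stages are switched on one after another.
For $N=2^k$, a photon can arrive in $a_k$ only if $a_0$ held at least $N$.

Other thresholds need one more element.
We define
\begin{equation}\label{eq:Nj}
N_0=N,\quad N_{j+1}=\lceil N_j/2\rceil,\quad \nu_j=2N_{j+1}-N_j ,
\end{equation}
so that $N_k=1$ and $\nu_j\in\{0,1\}$.
If $\nu_j=1$, an excited qubit injects one photon into $a_j$ before the merging starts.
In both cases, a completed stage maps the condition $n_j\ge N_j$ onto $n_{j+1}\ge N_{j+1}$.

The early stages have the most pairs to process, yet they are the fastest.
If a stage has to deliver $Q$ photons, its last pair merges into a mode that already contains $Q-1$ of them.
The matrix element for this slowest step is at least $g\sqrt{2Q}$.
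Thus the stage durations grow roughly geometrically along the chain, and their sum is set by the last few stages.

Section~\ref{sec:stage} describes the circuit of one stage.
In Sec.~\ref{sec:me}, we introduce the master equation and state the selection rule and the conversion bound.
Section~\ref{sec:perf} evaluates the detector, and Sec.~\ref{sec:summ} concludes.
The proofs are given in the Appendixes.

\section{Merging stage}\label{sec:stage}

\subsection{Four-wave coupler}

For one stage, we write $a=a_j$, $b=a_{j+1}$, and $c=c_j$, and set $\hbar=1$.
A suitable coupler is a dc-voltage-biased SQUID connected in series with the three resonators~\cite{leppakangas,paradina}.
Its energy is
\begin{equation}
-E_{\rm J}\cos\Big[\omega_{\rm J}t+\sum_{x=a,b,c}\varphi_x(\hat x+\hat x^\dag)\Big],
\end{equation}
where the voltage sets $\omega_{\rm J}$ and the flux through the SQUID switches $E_{\rm J}$ on and off.
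We choose $\omega_{\rm J}=2\omega_a-\omega_b-\omega_c\neq0$ and assume that no other process is resonant.
The cosine contains the term $-E_{\rm J}\ee^{\ii\omega_{\rm J}t}\varphi_a^2\varphi_b\varphi_c\,\hat a^2\hat b^\dag\hat c^\dag/4$ and its conjugate.
After absorbing the sign into $\hat c$, the rotating-wave approximation (RWA) gives
\begin{equation}\label{eq:Hm}
\hat H^{\rm m}=g(\hat a^2\hat b^\dag\hat c^\dag+\hc),\qquad
g=\tfrac14E_{\rm J}\varphi_a^2\varphi_b\varphi_c .
\end{equation}
Here we dropped corrections of relative order $\varphi_x^2(n_x+1)$.
The Kerr terms oscillate at $\omega_{\rm J}$ and vanish at first order in the RWA.
The voltage and the waste photon balance the energy, so the resonator frequencies do not have to double along the chain.

The device of Ref.~\cite{paradina} has $E_{\rm J}/2\pi\approx13$~GHz and zero-point fluctuations close to $0.2$.
These values and a waste resonator with $\varphi_c=0.4$ would give $g/2\pi\approx10$~MHz.

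\subsection{Photon injector}

The injector is a qubit with lowering operator $\hat\sigma$, which is excited just before use.
Its own switchable coupler realizes the three-wave process
\begin{equation}\label{eq:Hi}
\hat H^{\rm i}=g(\hat\sigma\hat a^\dag\hat c^\dag+\hc).
\end{equation}
For simplicity, we give it the same strength $g$.
It can add at most one photon to $a$, and the decay of $c$ makes the addition permanent.

\section{Master equation}\label{sec:me}

We model the cascade at zero temperature by
\begin{equation}\label{eq:me}
\begin{split}
\dot{\hat\rho}={}&-\ii[\hat H(t),\hat\rho]+\sum_j\kappa_j\sD[\hat c_j]\hat\rho\\
&+\sum_j\big(\Gamma_j\sD[\hat a_j]+\Gamma'_j\sD[\hat\sigma_j]\big)\hat\rho ,
\end{split}
\end{equation}
where $\sD[\hat o]\hat\rho=\hat o\hat\rho\hat o^\dag-\{\hat o^\dag\hat o,\hat\rho\}/2$.
At each moment, $\hat H(t)$ is one of the terms~\eqref{eq:Hm} or~\eqref{eq:Hi}, and switching is treated as instantaneous.
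The unwanted loss rates obey $\Gamma_j,\Gamma_j'\le\Gamma$.

\subsection{Selection rule}

All the couplers conserve the weighted excitation number
\begin{equation}
\hat C=\sum_{j=0}^k2^j\hat a_j^\dag\hat a_j+\sum_{j=0}^{k-1}2^j\nu_j\hat\sigma_j^\dag\hat\sigma_j ,
\end{equation}
and no dissipator increases it.
Consequently, the evolution is covariant under $\ee^{\ii\theta\hat C}$, and the click probability depends only on the photon-number distribution of the input.
It suffices to consider Fock inputs $|n\rangle$.

Equation~\eqref{eq:Nj} gives $\sum_j2^j\nu_j=2^k-N$, so $\hat C\le n+2^k-N$ at all times.
A photon in $a_k$ has weight $2^k$, and therefore
\begin{equation}\label{eq:dark}
\langle\hat a_k^\dag\hat a_k\rangle=0\qquad\text{for all }n<N .
\end{equation}
This holds for any timing of the pulses.
It also survives detunings, Kerr shifts, dephasing, phase noise of the couplers, and thermal photons in the waste modes, since none of these changes $\hat C$.
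Such imperfections can cause misses but not false clicks.

\subsection{Conversion in one stage}

Our main technical result is the following bound, proved in Appendix~\ref{app:conv}.
Let a stage with $\Gamma=0$ start with $n$ photons in $a$ and with $b$ and $c$ empty.
For every integer $Q\ge1$, every $n\ge2Q$, and every $0<\kappa\le4g\sqrt{2Q}$,
\begin{equation}\label{eq:conv}
\Pr[n_b(t)<Q]\le\tfrac{19}{4}\,Q^2\,\ee^{-\kappa t/16}.
\end{equation}
The largest allowed $\kappa$ critically damps the last pair when $n=2Q$.
With this choice, the stage finishes in a time of order $\ln(2Q)/(g\sqrt Q)$.

The bound does not depend on $n$, although the coupling can exceed $\kappa$ by an arbitrary factor.
The waste mode is then far from empty and cannot be eliminated.
The bound also tolerates level shifts: if each transition driven by $\hat H^{\rm m}$ is detuned by at most $\kappa/25$, it holds in the form $5Q^2\ee^{-\kappa t/20}$.

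The constants in Eq.~\eqref{eq:conv} are conservative.
For specific inputs, the same method gives
\begin{align}
\Pr[n_b<2]&\le8.3\,\ee^{-2.8gt}&&(n=4,\ \kappa=7g),\label{eq:four}\\
\Pr[n_b<4]&\le12.9\,\ee^{-3gt}&&(n=8,\ \kappa=10g).\label{eq:eight}
\end{align}

\section{Photodetector performance}\label{sec:perf}

\subsection{Arbitrary threshold}

We assume that the SPD clicks with probability $p_{\rm d}$ on the vacuum and with probability at least $\eta$ on any other Fock state.
We fix a target error $0<\varepsilon<1$ and choose
\begin{equation}\label{eq:design}
\kappa_j=4g\sqrt{2N_{j+1}},\qquad
T_j=\frac{16}{\kappa_j}\ln\frac{6N_{j+1}^2\,2^{k-j}}{\varepsilon}.
\end{equation}
Stage $j$ runs its injector for a time $T_j/4$ if $\nu_j=1$, and then its merging coupler for a time $T_j$.
Appendix~\ref{app:cascade} shows that the click probability $P_{\cl|n}$ satisfies
\begin{equation}\label{eq:main}
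\begin{aligned}
P_{\cl|n}&=p_{\rm d}&&\text{for }n<N,\\
P_{\cl|n}&\ge\eta\,(1-\varepsilon-\varepsilon_n)&&\text{for }n\ge N,
\end{aligned}
\end{equation}
where the loss term is
\begin{equation}\label{eq:loss}
\varepsilon_n=25\,\frac{\Gamma}{g}\,\frac{n}{\sqrt N}\,\ln\frac{12N^3}{\varepsilon}.
\end{equation}
The whole cascade takes a time
\begin{equation}\label{eq:time}
T\le\frac{18\ln(1/\varepsilon)+130}{g}\qquad\text{for every }N,
\end{equation}
to which the capture time of the SPD is added.

Thus the threshold can be raised without limit at a bounded cost in time.
For lossless resonators, the guarantee is uniform over all $n\ge N$, whereas the pair detector of Ref.~\cite{SB} was evaluated only at $n=2$.
At the threshold, the loss term is $O(\sqrt N\ln N)\,\Gamma/g$ for fixed $\varepsilon$, compared with the order $N\Gamma/\chi$ for dispersive discrimination.
The reason is that the photons spend little time in the stages where they are numerous.
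With our constants, this last advantage is only asymptotic.

For $N=2^k$, the number of couplers is the smallest possible.
Appendix~\ref{app:min} shows that a network of initially empty resonators with $K$ couplers, each exchanging at most two photons for at most two, cannot enforce a threshold above $2^K$ by a selection rule.

\subsection{Four- and eight-photon detectors}

To compare with Ref.~\cite{SB}, we use the same figure of merit,
\begin{equation}
\cF_N=\tfrac12\big(1+P_{\cl|N}-P_{\cl|<N}\big).
\end{equation}
We also let the pair detector of that work replace the last stage and the SPD.
From its parameter set $B$, we take the simulated fidelity $\cF_2=99.79\%$ for a capture time of 30~ns.
We use the storage loss rate of this set, $\Gamma/2\pi=2$~kHz, for the resonators $a_j$.
Its dark switching rate is $\gamma_g=0.0007\times2\pi\times5.1$~MHz, which is below $2.5\times10^4\,{\rm s}^{-1}$.

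The switchable coupler of the pair detector stays off while our stages run for a total time $T'$.
Let $p$ be the probability that an input $|N\rangle$ delivers two photons to the pair detector.
By the selection rule, smaller inputs deliver at most one.
If the JPM switches during $T'$, its outcome is independent of the input.
Hence $2\cF_N-1=p\,\ee^{-\gamma_gT'}(2\cF_2-1)$.

A stage of duration $t$ that receives $n$ photons lowers $p$ by at most its conversion error, Eq.~\eqref{eq:four} or~\eqref{eq:eight}, plus $n\Gamma t$ (Appendix~\ref{app:cascade}).
It follows that
\begin{equation}\label{eq:F}
\cF_N\ge\cF_2-\frac12\sum_{\rm stages}\big(\text{conversion error}+n\Gamma t+\gamma_gt\big).
\end{equation}
Table~\ref{tab:F} evaluates this bound for the coupling strength of set $B$ and for the lower value estimated in Sec.~\ref{sec:stage}.
Both thresholds keep a fidelity above $99\%$ in both cases.

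\begin{table}[t]
\caption{Error budget from Eq.~\eqref{eq:F}. Errors are in units of $10^{-3}$ and are rounded up. We use $\cF_2\ge99.785\%$ to allow for its rounding. Total times include the 30~ns of the pair detector and, as in Ref.~\cite{SB}, exclude the readout of the JPM.}
\label{tab:F}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$g/2\pi$&\multicolumn{2}{c}{24.4 MHz}&\multicolumn{2}{c}{10 MHz}\\
Time per stage&\multicolumn{2}{c}{20 ns}&\multicolumn{2}{c}{50 ns}\\
\hline
Stage&$4\to2$&$8\to4$&$4\to2$&$8\to4$\\
$\kappa/2\pi$ (MHz)&171&244&70&100\\
Conversion error&1.56&1.31&1.26&1.05\\
Loss $n\Gamma t$&1.01&2.02&2.52&5.03\\
Idle JPM $\gamma_gt$&0.50&0.50&1.25&1.25\\
\hline
Threshold $N$&4&8&4&8\\
Total time (ns)&50&70&80&130\\
Lower bound on $\cF_N$ (\%)&99.63&99.44&99.53&99.16
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Photon counting}

A completed stage leaves $n\bmod2$ photons in its input resonator.
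The cascade without injectors therefore writes the binary digits of $n$ into the chain.
Take $k$ resonators joined by $k-1$ stages, and attach an SPD to each resonator, to be activated at the end.
Set $\kappa=4\sqrt2\,g$, and run each stage for a time
\begin{equation}
t=\frac{2\sqrt2}{g}\ln\frac{5k\,4^k}{\varepsilon}.
\end{equation}

A stage receiving $n'<2^k$ photons has nothing to do if $n'<2$.
Otherwise, Eq.~\eqref{eq:conv} applies with $Q=\lfloor n'/2\rfloor$ and bounds its failure probability by $\varepsilon/k$.
For $\Gamma=0$, all digits of any $n<2^k$ are thus correct with probability at least $1-\varepsilon$.
In one cycle, $k$ JPMs then count up to $2^k-1$ photons, compared with $2k-1$ for the array proposed in Ref.~\cite{SB}.

\section{Summary and outlook}\label{sec:summ}

We have extended JPM-based threshold detection from photon pairs to any number of photons.
The detector uses one JPM and logarithmically many stages.
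A conservation law protects it against false clicks, and its operating time has a bound that does not depend on the threshold.

These statements are proved for the model~\eqref{eq:me}.
The fidelities in Table~\ref{tab:F} rely in addition on the simulated value of $\cF_2$ from Ref.~\cite{SB}, which we do not improve.
In a real circuit, the RWA and the condition $\varphi^2n\ll1$ limit the photon number, and the waste linewidth has to grow as $\sqrt N$.
Off-resonant processes and thermal photons in the resonators $a_j$ can violate the selection rule.
The assumed loss rate is also optimistic: the experiment of Ref.~\cite{paradina} found a shorter lifetime and extra loss induced by the coupler, which filtering would have to remove.

A natural extension is to leave all the stages on, so that no control pulses are needed for $N=2^k$.
The selection rule~\eqref{eq:dark} still holds in that regime, but bounding its speed remains open.

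\appendix

\section{Derivation of the conversion bounds}\label{app:conv}

We construct an operator $\hat W$ that decays exponentially and dominates the failure probability.
Lyapunov operators have been used for single-mode multiphoton damping~\cite{azouit}.
Here the damping acts only on $c$, so we add a current term, as in the method of hypocoercivity~\cite{villani}.

\subsection{Operator identity}

Let $|q,l\rangle$ have $n-2q$ photons in $a$, $q$ photons in $b$, and $l$ photons in $c$.
The evolution stays in the finite-dimensional space $0\le l\le q\le\lfloor n/2\rfloor$.
The label $m=q-l$ counts the escaped waste photons.
The Hamiltonian conserves $m$, and a jump raises it by one.

For a real sequence $v_q$, we define
\begin{equation}
\hat Y_v=\sum_qv_q|q+1\rangle\langle q|\otimes\hat c^\dag,\qquad
\hat A_v=\ii(\hat Y_v^\dag-\hat Y_v).
\end{equation}
Then $\hat H^{\rm m}=\hat Y_s+\hat Y_s^\dag$, where
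\begin{equation}
s_q=g\sqrt{(q+1)(n-2q)(n-2q-1)} .
\end{equation}
Let $\cL^\dag$ be the Heisenberg generator of the stage, and put $h_q=s_qv_q$.
For any functions $y_m$ and $f_q$, direct computation gives
\begin{equation}\label{eq:rules}
\begin{aligned}
\cL^\dag y_m&=-\kappa l\,(y_m-y_{m+1}),\\
\cL^\dag f_q&=\hat A_{v'},\qquad v'_q=s_q(f_{q+1}-f_q),\\
\cL^\dag\hat A_v&=-\tfrac{\kappa}{2}\hat A_v+2D+\hat E+\hat E^\dag .
\end{aligned}
\end{equation}
The last line uses the fact that the dissipator maps $\hat c^\dag$ to $-\kappa\hat c^\dag/2$, together with the commutators
\begin{equation}
\begin{aligned}
D&=[\hat Y_s^\dag,\hat Y_v]=(l+1)h_q-l\,h_{q-1},\\
\hat E&=[\hat Y_s,\hat Y_v]=\sum_qz_q|q+2\rangle\langle q|\otimes\hat c^{\dag2},
\end{aligned}
\end{equation}
where $z_q=s_{q+1}v_q-s_qv_{q+1}$.

We take $v_q=0$ for $q\ge Q$ and $y_m=0$ for $m\ge Q$.
For a rate $0<\lambda<\kappa/2$, we set
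\begin{equation}\label{eq:W}
\hat W=y_m+f_q-\hat A_v,\qquad
f_q=\Big(\frac\kappa2-\lambda\Big)\sum_{q'=q}^{Q-1}\frac{h_{q'}}{s_{q'}^2}.
\end{equation}
With this $f_q$, the terms proportional to $\hat A_v$ cancel:
\begin{equation}\label{eq:id}
\begin{split}
-(\cL^\dag+\lambda)\hat W={}&\kappa l\,(y_m-y_{m+1})+2D\\
&+\hat E+\hat E^\dag-\lambda(y_m+f_q).
\end{split}
\end{equation}
Both $\hat W$ and this expression are block diagonal in $m$ and vanish for $m\ge Q$.

Suppose that the right-hand side of Eq.~\eqref{eq:id} is nonnegative and that $\hat W\ge w\hat\Pi$, where $w>0$ and $\hat\Pi$ projects on $q<Q$.
Then $\langle\hat W\rangle_t\le\ee^{-\lambda t}\langle\hat W\rangle_0$.
The initial state is $|0,0\rangle$, so
\begin{equation}\label{eq:gen}
\Pr[n_b(t)<Q]\le\frac{y_0+f_0}{w}\,\ee^{-\lambda t}.
\end{equation}

\subsection{Arbitrary input}

For $q<Q$, we write $r=Q-q$ and choose
\begin{equation}
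h_q=\frac{r}{q+1},\qquad y_m=\frac{12h_m}{\kappa},\qquad\lambda=\frac{\kappa}{16}.
\end{equation}
The differences $d_q=h_q-h_{q+1}$ equal $(Q+1)/[(q+1)(q+2)]$ for $q<Q$ and vanish for $q\ge Q$.
They are nonincreasing, and $d_q\le h_q$.
We now work in a block $m<Q$.

\emph{Size of $\hat W$.}
The inequalities $n-2q\ge2r$, $2r-1\ge r$, and $r(q+1)\ge Q$ give
\begin{equation}
s_q^2\ge2g^2Qr\ge\kappa^2r/16 .
\end{equation}
Hence $h_q/s_q^2\le16/[\kappa^2(q+1)]$, and
\begin{equation}\label{eq:fb}
0\le f_q\le7h_q/\kappa\le7h_m/\kappa .
\end{equation}
The operator $\hat A_v$ is tridiagonal in $l$ with zero diagonal.
Its nonzero elements have $q<Q$, so both $r$ and $l+1$ are at most $Q-m$.
Their moduli obey
\begin{equation}\label{eq:Ab}
v_q\sqrt{l+1}\le\frac{4\sqrt{r(l+1)}}{\kappa(q+1)}\le\frac{4h_m}{\kappa}.
\end{equation}
Thus $\|\hat A_v\|\le8h_m/\kappa$ in this block, and $\hat W\ge4h_m/\kappa\ge4/(\kappa Q)$.
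Since $q<Q$ implies $m<Q$, we may take $w=4/(\kappa Q)$.
Also, $y_0+f_0\le19Q/\kappa$.

\emph{Size of $z_q$.}
We claim that
\begin{equation}\label{eq:zb}
|z_q|\le(3/\sqrt2)\,d_q .
\end{equation}
For $q\ge Q$, we have $z_q=0$.
For $r=1$, we have $0\le z_q=h_qs_{q+1}/s_q\le\sqrt2\,d_q$.
For $r\ge2$, put $P=\sqrt{(q+1)(q+2)}$ and $x=n-2q$.
Then
\begin{equation}
z_q=\frac1P\left[r\tau\,\frac{q+2}{q+1}-\frac{r-1}{\tau}\,\frac{q+1}{q+2}\right],
\end{equation}
where $\tau^2=(x-2)(x-3)/[x(x-1)]$.
This expression increases with $\tau$.
Because $\tau$ increases with $x\ge2r$, we have $\tau_0\le\tau\le1$, with $\tau_0^2=(r-1)(2r-3)/[r(2r-1)]$.
The upper end gives
\begin{equation}
z_q\le\frac{r(2q+3)+(q+1)^2}{P^3}\le\frac{2q+3}{P}\,d_q\le\frac{3d_q}{\sqrt2}.
\end{equation}
The lower end gives
\begin{equation}
\begin{split}
-z_q&\le\frac1P\Big(\frac{r-1}{\tau_0}-r\tau_0\Big)\\
&=\frac2P\sqrt{\frac{r(r-1)}{(2r-1)(2r-3)}}\le\frac2P\le2d_q ,
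\end{split}
\end{equation}
where the last step uses $Q+1>P$.
This proves Eq.~\eqref{eq:zb}.

\emph{Sign of Eq.~\eqref{eq:id}.}
The operator $\hat E$ connects $l$ to $l+2$ with the element $z_q\sqrt{(l+1)(l+2)}$.
For any amplitudes $\psi_l$,
\begin{equation}
\begin{split}
&2\sqrt{(l+1)(l+2)}\,|\psi_l\psi_{l+2}|\\
&\qquad\le\tfrac13(l+1)|\psi_l|^2+3(l+2)|\psi_{l+2}|^2 .
\end{split}
\end{equation}
Together with Eq.~\eqref{eq:zb} and $d_q\le d_m$, this yields
\begin{equation}
\hat E+\hat E^\dag\ge-(10l+1)\,d_m/\sqrt2 .
\end{equation}
Monotonicity of $d_q$ also gives $D=h_q-l\,d_{q-1}\ge h_m-2l\,d_m$.
Using Eq.~\eqref{eq:fb} and $d_m\le h_m$, we bound the right-hand side of Eq.~\eqref{eq:id} from below by
\begin{equation}\label{eq:final}
\Big(12-4-\frac{10}{\sqrt2}\Big)l\,d_m+\Big(2-\frac1{\sqrt2}-\frac{19}{16}\Big)h_m .
\end{equation}
Both coefficients are positive, so Eq.~\eqref{eq:gen} gives Eq.~\eqref{eq:conv}.

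\emph{Level shifts.}
Add a Hamiltonian $\hat H_0$ that is diagonal in $|q,l\rangle$ and detunes each transition by at most $\kappa/25$.
It commutes with $y_m$ and $f_q$, and Eq.~\eqref{eq:Ab} gives $\|[\hat H_0,\hat A_v]\|\le0.32h_m$.
For $\lambda=\kappa/20$, Eq.~\eqref{eq:fb} becomes $f_q\le7.2h_q/\kappa$.
The second coefficient in Eq.~\eqref{eq:final} is then $2-1/\sqrt2-0.96-0.32>0$, and the prefactor is $4.8Q^2$.

\subsection{Four and eight photons}

For $n=2Q$, we set $g=1$ and choose $v_q=s_q$.
Then $\hat E=0$, $h_q=s_q^2$, and $f_q=(\kappa/2-\lambda)(Q-q)$.
Equation~\eqref{eq:id} becomes diagonal.
Table~\ref{tab:cert} lists our choice of $y_m$ and all the diagonal entries, which are positive.

\begin{table}[t]
\caption{Weights $y_m$ and exact values of the right-hand side of Eq.~\eqref{eq:id}, for $g=1$.}
\label{tab:cert}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$m$&$y_m$&$l=0$&$1$&$2$&$3$&$4$\\
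\hline
\multicolumn{7}{l}{$n=4$, $\kappa=7$, $\lambda=2.8$, $h_q=(12,4,0)$}\\
0&6&3.28&0.54&21.8&&\\
1&2.1&0.16&0.82&&&\\
\hline
\multicolumn{7}{l}{$n=8$, $\kappa=10$, $\lambda=3$, $h_q=(56,60,36,8,0)$}\\
0&29&1&113&57&25&209\\
1&20&42&37&8&147&\\
2&11.5&25.5&1.5&97.5&&\\
3&3.3&0.1&7.1&&&
\end{tabular}
\end{ruledtabular}
\end{table}

It remains to find $w$.
The block $m=Q-1$ is $2\times2$, and its Schur complement gives
\begin{equation}
w=y_{Q-1}+f_{Q-1}-h_{Q-1}/y_{Q-1}.
\end{equation}
This exceeds $0.895$ for $n=4$ and $2.87$ for $n=8$.

In the other blocks, $\hat W\ge y_m-\|\hat A_s\|$, and the elements of $\hat A_s$ have moduli $\sqrt{(l+1)h_q}$.
For $n=4$ and $m=0$, the norm is $\sqrt{20}$, so $\hat W\ge1.5$.
For $n=8$ and $m=0,1,2$, the norms are below $21.4$, $16.3$, and $7.3$, so $\hat W\ge3.7$.
Here the first two values bound the row sums, and the third bounds $\sqrt{52}$.
Hence $\hat W\ge w\hat\Pi$ in both cases.
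Since $y_0+f_0=7.4$ and $37$, respectively, Eq.~\eqref{eq:gen} gives Eqs.~\eqref{eq:four} and~\eqref{eq:eight}.

\section{Derivation of the bounds for the cascade}\label{app:cascade}

The first line of Eq.~\eqref{eq:main} follows from Eq.~\eqref{eq:dark}.
For the second line, consider stage $j$ with $Q=N_{j+1}$, $\kappa=\kappa_j$, and an input of $n_j\ge N_j$ photons.

\emph{Injection.}
If $\nu_j=1$, then $Q\ge2$ and $n_j+1\ge2Q$.
Until the waste photon escapes, the injector evolves between two states coupled with strength $G=g\sqrt{n_j+1}\ge\kappa/4$.
Put $u=\kappa t/4$ and $\omega=\sqrt{G^2-\kappa^2/16}$.
Up to phases, the two amplitudes are
\begin{equation}
\ee^{-u}\Big(\cos\omega t+\frac{\kappa}{4\omega}\sin\omega t\Big),\qquad
\ee^{-u}\,\frac G\omega\sin\omega t .
\end{equation}
The probability of no escape is therefore at most
\begin{equation}
\ee^{-2u}\big[(1+u)^2+1+u^2\big]\le3\ee^{-u}.
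\end{equation}
After an escape, $a_j$ holds $n_j+1$ photons, the waste mode is empty, and the state is stationary.

\emph{Miss probability.}
We combine this bound at $t=T_j/4$ with Eq.~\eqref{eq:conv}.
Without loss, the stage fails to deliver $Q$ photons with probability at most
\begin{equation}
\big(\tfrac{19}{4}Q^2+3\nu_j\big)\ee^{-\kappa T_j/16}\le6Q^2\ee^{-\kappa T_j/16}=2^{j-k}\varepsilon .
\end{equation}
This holds for every $n_j\ge N_j$, so a union bound over the stages applies.
It gives a total below $\varepsilon$.

\emph{Duration.}
Let $i=k-j$.
Then $2Q>2^{i-1}$ and $Q\le2^{i-1}$, so the logarithm in Eq.~\eqref{eq:design} is at most $\ln(12\cdot8^{i-1}/\varepsilon)$.
Therefore,
\begin{equation}
\begin{split}
gT&\le5\sum_{i\ge1}2^{-(i-1)/2}\Big[\ln\frac{12}{\varepsilon}+(i-1)\ln8\Big]\\
&=5(2+\sqrt2)\ln\frac{12}{\varepsilon}+5(4+3\sqrt2)\ln8 ,
\end{split}
\end{equation}
which implies Eq.~\eqref{eq:time}.

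\emph{Loss.}
Let $0\le\hat S(t)\le1$ be the success projector of a stage, evolved back to time $t$ without loss.
Let $\hat\rho(t)$ evolve with loss.
Only the loss dissipators contribute to the time derivative of ${\rm Tr}[\hat S\hat\rho]$.
Their jump terms are nonnegative.
Their anticommutator terms are at least $-\Gamma(n_j+\nu_j)$, because $a_j$, $a_{j+1}$, and the qubit together hold at most $n_j+\nu_j$ excitations.
Hence loss lowers the success probability by at most $\Gamma(n_j+\nu_j)$ times the stage duration.

For an input $n\ge N$, the weighted excitation count gives $n_j\le N_j+(n-N)/2^j$.
Since $N_j\ge N/2^j$, we have $n_j+\nu_j\le2Qn/N$.
Using $2Q\le2^i$ and $2^{k-1}<N$, we bound the total contribution of loss by
\begin{equation}
\frac{5\Gamma n}{gN}\ln\frac{12N^3}{\varepsilon}\sum_{i=1}^k2^{i/2}.
\end{equation}
The sum is below $(2+\sqrt2)\sqrt{2N}<5\sqrt N$, which proves Eq.~\eqref{eq:loss}.

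\section{Minimal number of couplers}\label{app:min}

We adapt the doubling argument for population protocols~\cite{blondin}.
Consider possibly damped bosonic modes that are initially empty, except for the input.
They are joined by $K$ switchable couplers $g_\alpha(t)(\hat X_\alpha+\hat X_\alpha^\dag)$.
Each monomial $\hat X_\alpha$ removes one or two photons from some modes and creates one or two in others.
Suppose that the output mode can be populated for some input, but stays empty for $n<N$ under every pulse sequence.
We show that $N\le2^K$.

Call an application of $\hat X_\alpha$ or $\hat X_\alpha^\dag$ a move.
Start from the set $S_0$ that contains only the input mode.
If some move takes its photons from $S_i$ and creates one outside $S_i$, add its target modes to obtain $S_{i+1}$.
Each coupler can enlarge the set only once, so this procedure ends after at most $K$ steps.
Photons can never leave the final set, which must therefore contain the output mode.

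Every mode in $S_i$ can be populated by moves starting from $2^i$ input photons.
Indeed, the last move needs at most two photons in modes of $S_{i-1}$, and by induction each can be produced from its own $2^{i-1}$ input photons.
Thus some sequence of moves populates the output from $|2^K\rangle$.

Take a shortest such sequence, of length $L$, and switch on its couplers in turn with positive strengths for times $t_1,\ldots,t_L$.
The no-jump amplitude of the final Fock state is analytic in these times.
Damping does not enter the coefficient of $t_1\cdots t_L$, because the sequence is shortest.
This coefficient is $(-\ii)^L$ times a sum of nonnegative products of matrix elements, at least one of which is positive.
The output is therefore populated with nonzero probability for some pulse lengths, and $N\le2^K$.

\end{document}
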